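\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cpb}{\mathcal{P}^\bullet}
\newcommand{\cqb}{\mathcal{Q}^\bullet}
\newcommand{\cub}{\mathcal{U}^\bullet}
\newcommand{\cvb}{\mathcal{V}^\bullet}
\newcommand{\ab}{A^\bullet}
\newcommand{\bb}{B^\bullet}
\newcommand{\Rab}{R_{A^\bullet,B^\bullet}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Fr}{Fr}
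\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\title{Relative Richardson varieties via linear equations on $\mathbb{P}^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Pflueger proved that a relative Richardson variety is normal and Cohen--Macaulay of the expected dimension, and that it is cohomologically equivalent to its image in the base. We give a short proof of this theorem, in every characteristic, that assumes nothing about the geometry of Schubert varieties. It rests on one computation: if linear equations on a $\PP^1$-bundle over a reduced scheme have a solution in every fiber, then the ideal they generate is a pullback from the base, twisted by $\cO(-1)$. The local and the cohomological statements both follow from this.
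\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{relative Richardson variety} is the locus in a flag bundle cut out by Schubert conditions with respect to two flags that move over a base scheme. For a first example, let two lines in $\PP^3$ vary in a family, and consider all the lines incident to both. Chan and Pflueger \cite{CP} introduced these varieties for use in Brill--Noether theory. They showed that the good properties of ordinary Richardson varieties persist as long as the two flags move in a sufficiently general way. The purpose of this note is to prove their theorem by elementary means.

We work with schemes of finite type over an algebraically closed field $k$ of arbitrary characteristic, and all points are closed points. Let $\cH$ be a vector bundle of rank $d$ on a scheme $S$, with frame bundle $\Fr(\cH)$. A frame turns a complete flag in a fiber of $\cH$ into a point of the variety $\Fl(d)$ of complete flags in $k^d$. Thus complete flags $\cpb_1,\dots,\cpb_\ell$ in $\cH$ give a morphism
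\[
p=(p_1,\dots,p_\ell)\colon \Fr(\cH)\to \Fl(d)^\ell,
\]
and the flags are called \emph{versal} if $p$ is smooth.

Flags are indexed by corank. Fix $0=i_0<\dots<i_m=d$, and let $F=\Fl(i_0,\dots,i_m;\cH)$ be the bundle of partial flags with these coranks, with tautological flag $\cvb$. A \emph{nest of sets} is a chain
\[
\ab=\big(\{0,\dots,d-1\}=A^{i_0}\supset\dots\supset A^{i_m}=\emptyset\big),\qquad |A^{i_j}|=d-i_j.
\]
Together with a complete flag $\cpb$, it determines a relative Schubert variety
\[
X_{\ab}(\cpb)=\big\{x\in F:\ \dim (\cV^{i_j}_x\cap \cP^b_x)\ge \#\{c\in A^{i_j}: c\ge b\}\text{ for all } j,b\big\},
\]
which carries the determinantal scheme structure of \S\ref{ssec:degen}. The permutations $\sigma(\ab)$ and $\omega$, the inversion number $\inv$, and the Demazure product $\star$ are recalled in \S\ref{ssec:perms}. Here is the main theorem; its proof is completed at the end of Section~\ref{sec:coh}.

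\begin{thm}[{\cite[Theorems 1.1 and 5.4]{CP}}]\label{thm:main}
Suppose that $S$ is smooth and irreducible and that $\cpb,\cqb$ are versal complete flags in $\cH$. Given nests of sets $\ab,\bb$, put $\sigma=\sigma(\ab)$, $\tau=\sigma(\bb)$, and
\[
\Rab=X_{\ab}(\cpb)\cap X_{\bb}(\cqb).
\]
\begin{enumerate}
\item The scheme $\Rab$ is normal and Cohen--Macaulay, and each of its components has codimension $\inv(\omega\sigma)+\inv(\omega\tau)$ in $F$.
\item Its scheme-theoretic image in $S$ is the degeneracy locus $S'=D_{\tau\star\sigma^{-1}}(\cpb;\cqb)$. For the projection $\pi\colon \Rab\to S'$ we have
\[
\pi_*\cO_{\Rab}=\cO_{S'}\qquad\text{and}\qquad R^i\pi_*\cO_{\Rab}=0\quad (i>0).
\]
\end{enumerate}
\end{thm}

In particular $H^i(\Rab,\cO_{\Rab})\cong H^i(S',\cO_{S'})$ for all $i$. The second main theorem of \cite{CP}, which extends a result of Knutson, Woo, and Yong \cite{KWY}, comes out of the same argument at the end of Section~\ref{sec:local}.

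\begin{thm}[{\cite[Theorem 1.5]{CP}}]\label{thm:kwy}
Let $\mathsf P(x,X)$ be an \'etale-local invariant of pointed schemes that is unchanged by products with affine space. Assume that some function $h$ satisfies
\[
\mathsf P\big((x_1,\dots,x_\ell),X_1\times\dots\times X_\ell\big)=h\big(\mathsf P(x_1,X_1),\dots,\mathsf P(x_\ell,X_\ell)\big)
\]
for all pointed schemes $(X_i,x_i)$. Let $Z_i=X_{\ab_i}(\cpb_i)\subseteq F$, where $\cpb_1,\dots,\cpb_\ell$ are versal. Then at every point $x$ of $Z_1\cap\dots\cap Z_\ell$,
\[
\mathsf P(x,Z_1\cap\dots\cap Z_\ell)=h\big(\mathsf P(x,Z_1),\dots,\mathsf P(x,Z_\ell)\big).
\]
\end{thm}

Our starting point is that a determinant is linear in each column. Schubert conditions therefore give \emph{linear} equations on the $\PP^1$-bundles obtained by forgetting one step of a flag. By comparing two coefficients of a polynomial, we show in Lemma~\ref{lem:key} that the resulting ideal has the form $q^*\cM\otimes\cO(-1)$, where $q$ is the bundle map. All direct images of such a sheaf vanish, which accounts for normality and for part (2) of Theorem~\ref{thm:main}. Its depth is constant on the fibers of $q$, which accounts for the Cohen--Macaulay property.

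\begin{remark}
The proof in \cite{CP} takes as known that determinantal Schubert varieties are normal and Cohen--Macaulay. It reaches part (1) through a tangent space criterion for versality, the versality of the triple formed with the tautological flag, and a chain of smooth correspondences. For part (2) it shows that certain forgetful maps are birational, using density of open strata, and then applies normality and Zariski's main theorem, with a separate argument for $R^1$. Here the first chain of steps is replaced by the single identity~\eqref{eq:frame}, and the second by Lemma~\ref{lem:key}. That lemma also proves the facts about Schubert varieties, so the only geometric results we quote are from textbooks. We keep from \cite[\S5.2]{CP} the reduction to complete flags and the plan of moving simple transpositions from one permutation to the other.

Part (2) can also be approached by flat base change from the theorem of Cline--Parshall--Scott on direct images under Bott--Samelson maps. See \cite[\S5]{AK} for that theorem and its use in convolution, and \cite[\S3]{Li} for the relevant cartesian diagram. On that route the vanishing is already contained in the quoted theorem. We use no resolutions of singularities.
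\end{remark}

\begin{remark}
Proposition~\ref{prop:schubert}, on ordinary Schubert varieties, is classical \cite{Ram,Ful}, and a reader willing to quote it may skip \S\ref{ssec:schubert}. Our proof follows the descending induction of Seshadri \cite{Ses} and Brion \cite{Bri}, in which a bad locus is shown to be empty because it is stable in every simple root direction. Lemma~\ref{lem:key} takes the place of Brion's use of linearized sheaves and Grothendieck duality, and it shows in addition that the determinantal equations are reduced. The lemma is close in spirit to the module isomorphism that Klein and Rajchgot \cite{KR} attach to a geometric vertex decomposition. Knutson \cite{Knu} used such decompositions to prove by degeneration that Schubert varieties are normal and Cohen--Macaulay.
\end{remark}

\section*{Notation}

\begin{center}
\begin{tabular}{rll}
$\Fl(\cH)$ & Bundle of complete flags in $\cH$ & \\
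$r^\sigma,\ \rho^\sigma$ & Dimension and rank bounds attached to $\sigma$ & \S\ref{ssec:perms}\\
$D_\sigma(\cvb;\cpb)$ & Degeneracy locus of two complete flags & \S\ref{ssec:degen}\\
$X_\sigma(\cpb)$ & Relative Schubert variety in $\Fl(\cH)$ & \S\ref{ssec:degen}\\
$q_s$ & The $\PP^1$-bundle attached to a simple transposition $s$ & \S\ref{sec:linear}\\
$X_\sigma$ & Schubert variety in $\Fl(d)$ & \S\ref{ssec:schubert}\\
$R_{\sigma,\tau}$ & Relative Richardson variety in $\Fl(\cH)$ & \S\ref{sec:coh}
\end{tabular}
\end{center}

\smallskip
\noindent A bundle on $S$ and its pullback to an $S$-scheme are denoted by the same symbol.

\section{Preliminaries}\label{sec:prelim}

This section fixes conventions, which follow \cite{CP}, and lists the commutative algebra that we use.

\subsection{Permutations and the Demazure product}\label{ssec:perms}
Let $S_d$ be the group of permutations of $\{0,\dots,d-1\}$. Write $\inv(\sigma)$ for the number of inversions of $\sigma$, and set $\omega(i)=d-1-i$, so that $\inv(\omega\sigma)=\binom d2-\inv(\sigma)$. For $0\le a,b\le d$, put
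\[
r^\sigma(a,b)=\#\{i\ge a:\sigma(i)\ge b\},\qquad
\rho^\sigma(a,b)=\#\{i\ge a:\sigma(i)< b\}=d-a-r^\sigma(a,b).
\]
The \emph{decreasing completion} $\sigma(\ab)$ of a nest of sets is the permutation that maps $\{i_j,\dots,d-1\}$ onto $A^{i_j}$ and is decreasing on $\{i_j,\dots,i_{j+1}-1\}$, for each $j<m$.

Let $s$ be the simple transposition of $a-1$ and $a$. Then $\sigma\star s$ denotes whichever of $\sigma$ and $\sigma s$ has more inversions, that is, the one whose value at $a-1$ exceeds its value at $a$. The \emph{Demazure product} is the associative operation on $S_d$ extending this rule. Concretely, if $s_1\cdots s_n$ is a reduced word for $\sigma$, then $\tau\star\sigma=(\cdots(\tau\star s_1)\star\cdots)\star s_n$.

\subsection{Degeneracy loci and relative Schubert varieties}\label{ssec:degen}
Let $\cvb,\cpb$ be complete flags in a rank $d$ bundle $\cH$ on any scheme. The condition $\dim(\cV^a\cap\cP^b)\ge r^\sigma(a,b)$ is given a scheme structure by the equations
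\begin{equation}\label{eq:minors}
\text{all minors of size $\rho^\sigma(a,b)+1$ of the map }\cV^a\to\cH/\cP^b\text{ vanish.}
\end{equation}
We refer to these equations, for fixed $a$ and all $b$, as \emph{row $a$}. Rows $0$ and $d$ are vacuous. All the rows together define the closed subscheme $D_\sigma(\cvb;\cpb)$.

The minors in \eqref{eq:minors} generate the Fitting ideal of index $a+b+r^\sigma(a,b)-d-1$ of the sheaf $\cH/(\cV^a+\cP^b)$. This description treats the two flags alike, and $r^\sigma(a,b)=r^{\sigma^{-1}}(b,a)$. Hence, as schemes,
\begin{equation}\label{eq:symmetry}
D_\sigma(\cvb;\cpb)=D_{\sigma^{-1}}(\cpb;\cvb).
\end{equation}

We need one easy case of Fulton's lemma on the essential set \cite[Lemma 3.10]{Ful}.

\begin{lemma}\label{lem:rows}
If $i<a<j$ and $\sigma$ is decreasing on $\{i,\dots,j-1\}$, then row $a$ lies in the ideal generated by rows $i$ and $j$.
\end{lemma}

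\begin{proof}
Fix $b$, and choose nested local bases of $\cV^j\subset\cV^a\subset\cV^i$. If $\sigma(a)\ge b$, then $\rho^\sigma(a,b)=\rho^\sigma(i,b)$, so the minors for $(a,b)$ are among those for $(i,b)$. If $\sigma(a)<b$, then $\rho^\sigma(a,b)=\rho^\sigma(j,b)+j-a$. Each minor for $(a,b)$ then uses at least $\rho^\sigma(j,b)+1$ columns from $\cV^j$, and Laplace expansion writes it in terms of the minors for $(j,b)$.
\end{proof}

Now let $\cvb$ be the tautological flag on $\Fl(\cH)$, and define $X_\sigma(\cpb)=D_\sigma(\cvb;\cpb)\subseteq\Fl(\cH)$. Lemma~\ref{lem:rows} shows that $X_\omega(\cpb)=\Fl(\cH)$, and that the forgetful map $f\colon\Fl(\cH)\to F$ satisfies
\begin{equation}\label{eq:partial}
f^{-1}\big(X_{\ab}(\cpb)\big)=X_{\sigma(\ab)}(\cpb).
\end{equation}
At the other extreme, $X_{\id}(\cpb)$ is the section $\{\cvb=\cpb\}$ of $\Fl(\cH)\to S$. Indeed, $\rho^{\id}(a,b)=\max(b-a,0)$, so the equations with $a=b$ say that $\cV^a=\cP^a$, and the others then hold automatically.

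\subsection{Commutative algebra}
The following statements are standard; see \cite[\S\S15, 17, 23]{Mat} and \cite[\S6]{EGA}. The zero module has infinite depth.

\begin{fact}\label{fact:ca}
Let $g\colon T'\to T$ be a smooth morphism and let $x$ be a point of $T'$.
\begin{enumerate}
\item $T'$ is reduced, normal, or Cohen--Macaulay at $x$ if and only if $T$ has the same property at $g(x)$. If $Z\subseteq T$ is closed and irreducible, then every component of $g^{-1}(Z)$ has the same codimension as $Z$.
\item If $g$ has relative dimension $1$ and $\cM$ is coherent on $T$, then $\depth\,(g^*\cM)_x=\depth\cM_{g(x)}+1$.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:cm}
A generically reduced Cohen--Macaulay scheme is reduced. A product of normal Cohen--Macaulay varieties over $k$ is normal and Cohen--Macaulay.
\end{fact}

\section{Linear subschemes of $\PP^1$-bundles}\label{sec:linear}

In this section we prove the key lemma and check that it applies to Schubert conditions.

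\begin{defn}\label{def:linear}
Let $q\colon W\to Y$ be a $\PP^1$-bundle. A closed subscheme $Z\subseteq W$ is \emph{linear} if $Y$ is covered by open sets $\Spec\Lambda$ over which $W=\Proj\Lambda[u,v]$ and the ideal sheaf of $Z$ is generated by a module of linear forms $M\subseteq \Lambda u\oplus\Lambda v$.
\end{defn}

\begin{lemma}\label{lem:key}
Let $q\colon W\to Y$ be a $\PP^1$-bundle over a reduced scheme. Let $Z\subseteq W$ be a linear subscheme that meets every fiber, and let $\cI$ be its ideal sheaf. Then $\cI\cong M\otimes_\Lambda\cO(-1)$ over each open set of Definition~\ref{def:linear}. Consequently:
\begin{enumerate}
\item $R^iq_*\cI=0$ for all $i\ge0$, and in particular $q_*\cO_Z=\cO_Y$;
\item the function $x\mapsto\depth\cI_x$ is constant on each fiber of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplication map $M\otimes_\Lambda\Lambda[u,v]\to\Lambda[u,v]$ has image the ideal generated by $M$, so we need only show that it is injective. Suppose that $\sum_{i=0}^n m_i\otimes u^iv^{n-i}$ is a nonzero homogeneous element of the kernel. Write $m_i=\alpha_iu+\beta_iv$, with $m_{n+1}=0$, and let $j$ be the least index with $m_j\neq0$. The coefficients of $u^jv^{n+1-j}$ and $u^{j+1}v^{n-j}$ in the image are $\beta_j$ and $\alpha_j+\beta_{j+1}$. Both vanish, so
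\[
m_j=\alpha_ju,\qquad m_{j+1}=\alpha_{j+1}u-\alpha_jv.
\]
Over a point where $\alpha_j\ne0$, these two forms have no common zero in $\PP^1$. Since $Z$ meets every fiber, $\alpha_j$ vanishes at every point, and since $\Lambda$ is reduced, $\alpha_j=0$. This contradicts $m_j\ne0$.

For (1), the \v Cech complex of $\cO(-1)$ on the standard cover of $\PP^1_\Lambda$ is the isomorphism
\[
\Lambda[t]\oplus t^{-1}\Lambda[t^{-1}]\to\Lambda[t,t^{-1}],
\]
and it remains an isomorphism after tensoring with $M$. So all $R^iq_*\cI$ vanish, and $q_*\cO_Z=q_*\cO_W=\cO_Y$. Statement (2) follows from Fact~\ref{fact:ca}(2).
\end{proof}

\begin{example}
Over the quadric cone $\alpha\delta=\beta\gamma$, the forms $\alpha u+\beta v$ and $\gamma u+\delta v$ cut out a small resolution. It contains the whole fiber over the vertex, and the lemma applies to it. Reducedness of $Y$ is needed: over $k[\epsilon]/(\epsilon^2)$, the forms $\epsilon u$ and $\epsilon v$ generate an ideal sheaf with the nonzero global section $\epsilon$.
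\end{example}

Let $s$ be the simple transposition of $a-1$ and $a$. Denote by $q_s$ the morphism from $\Fl(\cH)$ to a partial flag bundle that forgets $\cV^a$. It is the $\PP^1$-bundle of lines in $\cV^{a-1}/\cV^{a+1}$. In its target, let $Y_{\sigma,s}(\cpb)$ be the subscheme defined by all rows of \eqref{eq:minors} other than row $a$.

\begin{lemma}\label{lem:step}
For any complete flag $\cpb$ in $\cH$ and any $\sigma$ and $s$, we have
\[
X_{\sigma\star s}(\cpb)=q_s^{-1}\big(Y_{\sigma,s}(\cpb)\big).
\]
Moreover, $X_\sigma(\cpb)$ is a linear subscheme of this $\PP^1$-bundle, and it meets every fiber.
\end{lemma}

\begin{proof}
The permutations $\sigma$ and $\sigma\star s$ have the same equations outside row $a$, and row $a$ of $\sigma\star s$ follows from rows $a\pm1$ by Lemma~\ref{lem:rows}. This proves the displayed equality, and shows that $X_\sigma(\cpb)$ is cut out of $X_{\sigma\star s}(\cpb)$ by row $a$ of $\sigma$.

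Locally on $Y_{\sigma,s}(\cpb)$, extend a basis of $\cV^{a+1}$ by vectors $e_1,e_2$ to a basis of $\cV^{a-1}$. Then $\cV^a$ is spanned by $\cV^{a+1}$ and $ue_1+ve_2$. A minor in row $a$ that uses this last column is a linear form in $u,v$. A minor that does not use it is a function $\lambda$ on the base, and may be replaced by the two forms $\lambda u,\lambda v$. So $X_\sigma(\cpb)$ is linear.

Finally, take a point of $Y_{\sigma,s}(\cpb)$, given by a complete flag $P^\bullet$ and a flag $V^\bullet$ with $V^a$ missing. Let $c$ be the largest index such that $P^c$ contains a vector $w\in V^{a-1}\setminus V^{a+1}$, and set $V^a=V^{a+1}+kw$. Then
\[
\dim (V^a\cap P^b)=
\begin{cases}
\dim (V^{a+1}\cap P^b)+1\ \ge\ r^\sigma(a+1,b)+1 &\text{if } b\le c,\\
\dim (V^{a-1}\cap P^b)\ \ge\ r^\sigma(a-1,b) &\text{if } b>c.
\end{cases}
\]
Both lower bounds are at least $r^\sigma(a,b)$, so the completed flag lies in $X_\sigma(\cpb)$.
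\end{proof}

\section{Versality and local geometry}\label{sec:local}

We first treat a single fixed flag, and then pass to versal flags by means of the frame bundle.

\subsection{Schubert varieties}\label{ssec:schubert}
In this subsection $S=\Spec k$. Let $E^\bullet$ be the standard flag in $k^d$, and write $X_\sigma=X_\sigma(E^\bullet)$ and $Y_{\sigma,s}=Y_{\sigma,s}(E^\bullet)$. We begin with an observation.
\begin{equation}\label{eq:chain}
\text{If a nonempty set $N\subseteq\Fl(d)$ is a union of fibers of $q_s$ for every $s$, then $N=\Fl(d)$.}
\end{equation}
To see this, let $P^\bullet$ be any flag. By Lemma~\ref{lem:step}, if $N$ meets $X_{\sigma\star s}(P^\bullet)$ then it meets $X_\sigma(P^\bullet)$. Since $N$ meets $X_\omega(P^\bullet)=\Fl(d)$, it meets $X_{\id}(P^\bullet)=\{P^\bullet\}$.

\begin{prop}\label{prop:schubert}
The scheme $X_\sigma$ is integral, normal, and Cohen--Macaulay, of dimension $\inv(\sigma)$.
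\end{prop}

\begin{proof}
We first show, by descending induction on $n=\inv(\sigma)$, that $X=X_\sigma$ is reduced and Cohen--Macaulay of pure dimension $n$. This is clear for $\sigma=\omega$, so let $\sigma\neq\omega$. Then $\sigma(a)\ge d-a$ for some $a$, so $r^\sigma(a,d-a)>0$ and $X$ contains no flag transverse to $E^\bullet$. In particular $X$ is a proper subset of $\Fl(d)$. For each $s$, Lemma~\ref{lem:step} and the inductive hypothesis leave two possibilities.
\begin{enumerate}
\item[(a)] $\sigma\star s=\sigma$, and $X$ is a $\PP^1$-bundle over $Y_{\sigma,s}$.
\item[(b)] $\sigma\star s\ne\sigma$, and $X$ is a linear subscheme, meeting every fiber, of the $\PP^1$-bundle $W=X_{\sigma\star s}$ over $Y_{\sigma,s}$. Here $W$ is reduced and Cohen--Macaulay of pure dimension $n+1$, so $Y_{\sigma,s}$ is reduced of pure dimension $n$.
\end{enumerate}

\emph{Components.} Let $C$ be an irreducible component of $X$. By \eqref{eq:chain}, there is an $s$ for which the irreducible set $q_s^{-1}(q_s(C))$ is strictly larger than $C$, and hence not contained in $X$. We are then in case (b), and one of the linear equations of $X$ has a coefficient that is invertible on an open set $U\subseteq Y_{\sigma,s}$ meeting $q_s(C)$. That equation defines a section of $W$ over $U$. The scheme $X\cap q_s^{-1}(U)$ is closed in this reduced section and contains all of its points, so it is isomorphic to $U$. Thus $C$ has dimension $n$, and $X$ is generically reduced along $C$.

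\emph{Depth.} Let $N=\{x\in X:\depth\cO_{X,x}<n\}$. We claim that $N$ is a union of fibers of $q_s$ for every $s$. In case (a) this follows from Fact~\ref{fact:ca}(2). In case (b), consider the exact sequence
\[
0\to\cI_x\to\cO_{W,x}\to\cO_{X,x}\to0
\]
of $\cO_{W,x}$-modules at any point $x\in W$. Since $\Ext^i(k,\cO_{W,x})=0$ for $i\le n$, we have $\Hom(k,\cI_x)=0$ and $\Ext^i(k,\cO_{X,x})\cong\Ext^{i+1}(k,\cI_x)$ for $i<n$. Therefore
\[
N=\{x\in W:\depth\cI_x\le n\},
\]
and the claim follows from Lemma~\ref{lem:key}(2). Now \eqref{eq:chain} forces $N$ to be empty. So $X$ is Cohen--Macaulay, and it is reduced by Fact~\ref{fact:cm}. This completes the descending induction.

\emph{Normality.} We use ascending induction, starting from the point $X_{\id}$. Suppose that $X_\sigma$ is integral and normal. The scheme $Y_{\sigma,s}$ is reduced because $X_{\sigma\star s}$ is, so Lemma~\ref{lem:key}(1) gives $\cO_{Y_{\sigma,s}}=(q_s)_*\cO_{X_\sigma}$. The ring of functions on any nonempty open subset of $Y_{\sigma,s}$ is therefore an integrally closed domain. Hence $Y_{\sigma,s}$ is integral and normal, and so is the $\PP^1$-bundle $X_{\sigma\star s}$ over it.
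\end{proof}

\subsection{Versal flags}
We return to an arbitrary base $S$.

\begin{lemma}\label{lem:frame}
Let $\cpb_1,\dots,\cpb_\ell$ be versal, and put $Z_i=X_{\ab_i}(\cpb_i)\subseteq F$ and $\sigma_i=\sigma(\ab_i)$. There is a smooth surjection $e\colon\Fr(\cH)\to F$ such that $e^{-1}(Z_i)=p_i^{-1}(X_{\sigma_i^{-1}})$ for each $i$. Consequently $e$ and $p$ restrict to smooth morphisms
\[
Z_1\cap\dots\cap Z_\ell\ \longleftarrow\ e^{-1}(Z_1\cap\dots\cap Z_\ell)\ \longrightarrow\ X_{\sigma_1^{-1}}\times\dots\times X_{\sigma_\ell^{-1}},
\]
of which the first is surjective.
\end{lemma}

\begin{proof}
Send a frame $\phi\colon k^d\to\cH_x$ to the flag $\phi(E^\bullet)$. Locally on $S$, this map $\Fr(\cH)\to\Fl(\cH)$ is a base change of $\GL_d\to\Fl(d)$, so it is smooth and surjective. Let $e$ be its composite with $f\colon \Fl(\cH)\to F$. Trivialize $\cH$ on $\Fr(\cH)$ by the universal frame. The pullback of the tautological flag of $\Fl(\cH)$ becomes the constant flag $E^\bullet$, while $\cpb_i$ becomes $p_i^*\cub$, where $\cub$ is the tautological flag on $\Fl(d)$. By \eqref{eq:partial} and \eqref{eq:symmetry},
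\begin{equation}\label{eq:frame}
e^{-1}(Z_i)=D_{\sigma_i}(E^\bullet;p_i^*\cub)=D_{\sigma_i^{-1}}(p_i^*\cub;E^\bullet)=p_i^{-1}(X_{\sigma_i^{-1}}).
\end{equation}
Intersecting over $i$, we see that the two morphisms in the statement are base changes of $e$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By Proposition~\ref{prop:schubert} and Fact~\ref{fact:cm}, the variety $X_{\sigma^{-1}}\times X_{\tau^{-1}}$ is normal and Cohen--Macaulay. A permutation has as many inversions as its inverse, so this product has codimension $\inv(\omega\sigma)+\inv(\omega\tau)$ in $\Fl(d)^2$. Lemma~\ref{lem:frame} and Fact~\ref{fact:ca}(1) carry these three properties over to $\Rab\subseteq F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kwy}]
A smooth morphism is locally an \'etale map followed by a projection from a product with affine space, so it preserves $\mathsf P$. Choose $z\in e^{-1}(x)$. By Lemma~\ref{lem:frame},
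\[
\mathsf P\Big(x,\bigcap Z_i\Big)=\mathsf P\Big(p(z),\prod X_{\sigma_i^{-1}}\Big)\qquad\text{and}\qquad \mathsf P(x,Z_i)=\mathsf P\big(p_i(z),X_{\sigma_i^{-1}}\big),
\]
the latter because each $p_i$ is smooth. Now apply the hypothesis on $h$.
\end{proof}

\section{Cohomology of relative Richardson varieties}\label{sec:coh}

Keep the hypotheses of Theorem~\ref{thm:main}. For any $\sigma,\tau\in S_d$, let
\[
R_{\sigma,\tau}=X_\sigma(\cpb)\cap X_\tau(\cqb)\subseteq\Fl(\cH).
\]
These schemes are reduced, by part (1) of the theorem for $F=\Fl(\cH)$. That is the only consequence of versality needed in this section. We write $\pi$ for the structure map of any $S$-scheme.

\begin{lemma}\label{lem:move}
For all $\sigma,\tau\in S_d$, every simple transposition $s$, and every $i\ge0$, the restriction maps
\[
R^i\pi_*\cO_{R_{\sigma\star s,\,\tau}}\ \longleftarrow\ R^i\pi_*\cO_{R_{\sigma\star s,\,\tau\star s}}\ \longrightarrow\ R^i\pi_*\cO_{R_{\sigma,\,\tau\star s}}
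\]
are isomorphisms.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the map on the right. Lemma~\ref{lem:step} shows that $W=R_{\sigma\star s,\tau\star s}$ is a $\PP^1$-bundle over $Y=Y_{\sigma,s}(\cpb)\cap Y_{\tau,s}(\cqb)$, and that $R_{\sigma,\tau\star s}=X_\sigma(\cpb)\cap q_s^{-1}(Y)$ is a linear subscheme of $W$ meeting every fiber. Let $\cI$ be its ideal sheaf in $W$. Since $W$ is reduced, so is $Y$, and Lemma~\ref{lem:key}(1) gives $R^i(q_s)_*\cI=0$ for all $i\ge0$. By the Leray spectral sequence, $R^i\pi_*\cI=0$ for all $i\ge0$. The long exact sequence of direct images now gives the result.
\end{proof}

We are ready to finish the proof of the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By \eqref{eq:partial}, the map $R_{\sigma,\tau}\to\Rab$ is a base change of $f$, hence a tower of projective bundles. The structure sheaves of these two schemes therefore have the same direct images on $S$. Choose a reduced word $\sigma=s_1\cdots s_n$, so that $\sigma=\id\star s_1\star\dots\star s_n$ and $\tau\star\sigma^{-1}=\tau\star s_n\star\dots\star s_1$. Applying Lemma~\ref{lem:move} with $s_n,\dots,s_1$ in turn, we obtain
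\[
R^i\pi_*\cO_{\Rab}\ \cong\ R^i\pi_*\cO_{R_{\sigma,\tau}}\ \cong\ R^i\pi_*\cO_{R_{\id,\,\tau\star\sigma^{-1}}}\qquad(i\ge0).
\]
For $i=0$ these are isomorphisms of $\cO_S$-algebras.

Since $X_{\id}(\cpb)$ is the section $\{\cvb=\cpb\}$, the projection identifies $R_{\id,\tau\star\sigma^{-1}}$ with the closed subscheme $D=D_{\tau\star\sigma^{-1}}(\cpb;\cqb)$ of $S$. Hence $R^i\pi_*\cO_{\Rab}=0$ for $i>0$, and $\pi_*\cO_{\Rab}\cong\cO_D$ as $\cO_S$-algebras. The scheme-theoretic image of $\Rab$ is defined by the kernel of $\cO_S\to\pi_*\cO_{\Rab}$, so it equals $D$. Pushforward along $D\hookrightarrow S$ is exact and faithful, so the same formulas hold for the morphism $\Rab\to D$.
\end{proof}

\begin{thebibliography}{KWY13}

\bibitem[AK14]{AK}
S.~Arkhipov and T.~Kanstrup, \emph{Quasi-coherent Hecke category and Demazure descent}, arXiv:1405.5160, 2014.

\bibitem[Bri03]{Bri}
M.~Brion, \emph{Multiplicity-free subvarieties of flag varieties}, Contemp. Math., vol.~331, Amer. Math. Soc., 2003, pp.~13--23; arXiv:math/0211028.

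\bibitem[CP19]{CP}
M.~Chan and N.~Pflueger, \emph{Relative Richardson varieties}, arXiv:1909.12414, 2019.

\bibitem[Ful92]{Ful}
W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. \textbf{65} (1992), 381--420.

\bibitem[Gro65]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[KR20]{KR}
P.~Klein and J.~Rajchgot, \emph{Geometric vertex decomposition and liaison}, arXiv:2005.14289, 2020.

\bibitem[Knu07]{Knu}
A.~Knutson, \emph{Automatically reduced degenerations of automatically normal varieties}, arXiv:0709.3999, 2007.

\bibitem[KWY13]{KWY}
A.~Knutson, A.~Woo, and A.~Yong, \emph{Singularities of Richardson varieties}, Math. Res. Lett. \textbf{20} (2013), 391--400.

\bibitem[Li20]{Li}
S.~Li, \emph{Relative Bott--Samelson varieties}, arXiv:2011.04814, 2020.

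\bibitem[Mat86]{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Ram85]{Ram}
A.~Ramanathan, \emph{Schubert varieties are arithmetically Cohen--Macaulay}, Invent. Math. \textbf{80} (1985), 283--294.

\bibitem[Ses87]{Ses}
C.~S.~Seshadri, \emph{Line bundles on Schubert varieties}, Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, pp.~499--528.

\end{thebibliography}

\end{document}
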